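\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RSOP}{\operatorname{RSOP}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf{Pr}}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\hd}[1]{\mathsf{#1}}
\newcommand{\R}[1]{R_{\mathsf{#1}}}

\title{The Random Sampling Auction for Digital Goods Is 4-Competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random sampling optimal price auction of Goldberg, Hartline and Wright has long been conjectured to be
$4$-competitive. Alaei, Malekian and Srinivasan proved that it is $4.68$-competitive, and confirmed the
conjecture for instances whose optimal price sells at least $6$ copies. We prove the conjecture for all
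instances. We also show that the ratio $4$ is attained only when there are exactly two non-zero bids and they
are distinct. The proof compares partitions that differ only in the placement of a few of the highest bids.
It needs no computer search: the numerical work is one small table that can be checked with a calculator.
\end{abstract}

\section{Introduction}

A seller who knows nothing about the bidders' values can still learn a price from some bidders and charge it
to the others. For a good in unlimited supply, the most direct form of this idea is the \emph{random sampling
optimal price} ($\RSOP$) auction of Goldberg, Hartline and Wright~\cite{GHW01}. It splits the bidders into two
groups by fair coin flips, and each group faces the price that is best for the other group. The benchmark
$\OPT$ is the largest revenue of a single price that sells two or more copies. On two distinct bids the
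auction earns $\OPT/4$ in expectation, and the conjecture is that it never does worse.

The auction loses revenue when the sample that sets the price contains too many of the bids above that price.
Known bounds control this loss by the most unbalanced prefix of the sorted bids. We add the following
observation. If a low price is optimal for one sample, then it also earns nearly as much from the sample with
one high bidder removed. A low price that hurts the auction on one partition therefore helps it on a
neighboring partition. We fix the placement of all bids except the top four or five, add up the revenue over
all placements of those top bids, and let these gains pay for the losses.

\paragraph{Related work.}
Goldberg and Hartline~\cite{GH01} proved that $\RSOP$ is constant-competitive and conjectured the ratio $4$;
see also~\cite{GHKSW06}. Feige, Flaxman, Hartline and Kleinberg~\cite{FFHK05} obtained the ratio $15$ and
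verified the conjecture on the equal revenue input. The closest work to ours is that of Alaei, Malekian and
Srinivasan~\cite{AMS13}. Let $\lambda$ be the number of copies sold at the optimal price. Using dynamic
programming and an exhaustive computer search, they proved the ratio $4.68$ for all $\lambda$, the ratio $4$
for $\lambda\ge6$, and the ratio $3.52$ for $\lambda>5000$. To our knowledge $4.68$ has remained the best
general bound; it is quoted as such in the recent paper~\cite{PSSS26}. Other truthful auctions achieve the
ratio $4$~\cite{FGHK02} and even the optimal ratio of about $2.42$~\cite{CGL14}, but those results do not
apply to $\RSOP$.

Several ingredients below come from this earlier work. We follow \cite{FFHK05,AMS13} in counting only the
revenue from the side that holds the highest bid, and in measuring balance by the worst prefix of a random
walk. Averaging over all levels of balance and enumerating the placements of the top bids are ideas
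of~\cite{AMS13}. The new step is the comparison between placements. We do not rely on any of the computations
in those papers.

\paragraph{Results.}
Let $v_1\ge v_2\ge\cdots$ be the bids, padded with zeros.

\begin{theorem}\label{thm:main}
For every bid vector with $\OPT>0$, and every rule for breaking ties among optimal prices,
\[
  \E[\RSOP]\ \ge\ \tfrac14\OPT .
\]
Equality holds if and only if $v_1>v_2>v_3=0$. Moreover, $\E[\RSOP]\ge0.251\OPT$ unless $(j-1)v_j<v_2$ for
all $j\ge3$.
\end{theorem}

The description of the worst case confirms a suggestion made in~\cite{AMS13}. We do not improve their bound
of $3.52$ for very large $\lambda$. Section~\ref{sec:transfer} treats $\lambda\ge4$,
Section~\ref{sec:small} treats $\lambda=3$ and $\lambda=2$, and Section~\ref{sec:worst} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[$\RSOP$]
Each bidder is put in $\A$ or in $\B$ by an independent fair coin. A revenue maximizing single price for each
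set is offered to the other set, and a bidder buys if her bid is at least the price. A set with no positive
bid yields the price $0$.
\end{definition}

\begin{definition}[$\OPT$]
$\OPT=\max_{j\ge2}jv_j$, and $\lambda\ge2$ is an index attaining this maximum.
\end{definition}

\paragraph{Assumptions.}
There are finitely many positive bids, followed by infinitely many zero bids, so $(\A,\B)$ is a partition of
the positive integers. We assume $\OPT>0$. By symmetry we take $1\in\B$.

\paragraph{Notation.}
Write $u^+=\max(u,0)$ and $S_j=|\A\cap\{1,\dots,j\}|$, and define
\[
  M=\max_j S_jv_j,\qquad R=\min\{(j-S_j)v_j : S_jv_j=M\}.
\]
Then $\RSOP\ge R$ under every tie-breaking rule. Indeed, if $M=0$ then $R=0$. Otherwise let $p$ be the price
chosen for $\A$ and let $j$ be the number of bids that are at least $p$. Optimality gives $p=v_j$ and
$S_jv_j=M$, and the bidders in $\B$ pay $(j-S_j)v_j$.

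Fix $d\in\{4,5\}$. The \emph{head} of a partition is the word $H\in\{\hd A,\hd B\}^{d-1}$ that lists the
sides of bids $2,\dots,d$, and $a(H)$ is its number of $\hd A$'s. The \emph{tail} is the placement of all
later bids. We write $M_H$ and $R_H$ for the values of $M$ and $R$ with head $H$. These are functions of the
tail, and
\begin{equation}\label{eq:sigma}
  \E[\RSOP]\ge2^{1-d}\,\E[\Sigma],\qquad\text{where}\quad\Sigma=\sum_HR_H .
\end{equation}

For $i\ge0$ let $X_i=|\A\cap\{d+1,\dots,d+i\}|$ and $Y_i=i-X_i$. The balance of the tail, when $\A$ starts
with $a$ bids and $\B$ with $b$ bids, is
\[
  \zeta(a,b)=\inf_{i\ge0}\frac{b+Y_i}{a+X_i}.
\]
Ratios with denominator $0$ are read as $+\infty$. By the law of large numbers $\zeta(a,b)\le1$ almost surely,
and we ignore the exceptional tails. Also $\zeta(a,b)\le b/a$. The balance of a head is
\[
  h_H=\min_{j<d}\frac{j-S_j}{S_j}.
\]
It is determined by all but the last letter of $H$:
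\[
\begin{array}{c|cccc||c|cccccccc}
d=4&\hd{BB}&\hd{BA}&\hd{AB}&\hd{AA}&d=5&\hd{BBB}&\hd{BBA}&\hd{BAB}&\hd{ABB}&\hd{BAA}&\hd{ABA}&\hd{AAB}&\hd{AAA}\\\hline
h_H&\infty&2&1&1/2&h_H&\infty&3&2&1&1&1&1/2&1/3
\end{array}
\]

Heads with equally many $\hd A$'s see the same choices in the tail. For $0\le a<d$ let
\[
  T_a=\max_{i\ge0}\,(a+X_i)v_{d+i}.
\]
Among the maximizers choose an index $i_a$ that minimizes $(d-a+Y_i)v_{d+i}$, and put
\[
  p_a=v_{d+i_a},\qquad P_a=(d-a+Y_{i_a})\,p_a .
\]
With $a=a(H)$ we have $M_H\ge T_a$, and at least one of the following holds.
\begin{itemize}
\item $H$ is \emph{early}: $R_H=(j-S_j)v_j$ for some $j<d$ with $S_jv_j=M_H>0$.
\item $H$ is \emph{late}: $R_H=P_a$ and $M_H=T_a$.
\end{itemize}
In particular, $H$ is early if $M_H>T_a$, and late if $h_H=\infty$.

The first part of the next lemma is the comparison between neighboring partitions.

\begin{lemma}\label{lem:basic}
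Fix a tail, and let $H$ be a head with $a(H)=a$.
\begin{enumerate}
\item[(i)] If $a\ge1$, then $0\le T_a-T_{a-1}\le p_a\le T_a/a$. Hence $T_{a-1}\ge\frac{a-1}{a}T_a$.
\item[(ii)] $R_H\ge\min\bigl(h_H,\zeta(a,d-a)\bigr)M_H$.
\item[(iii)] If $a\ge1$, then $R_H\ge p_a+\min\bigl(h_H-\frac1a,\ \zeta(a,d-a-1)\bigr)T_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $T_a\ge T_{a-1}$. Since $T_a=(a+X_{i_a})p_a$, we have $T_a\ge ap_a$. Using the index $i_a$ in the
definition of $T_{a-1}$ gives $T_{a-1}\ge T_a-p_a$. This proves (i).

If $H$ is early, then $R_H\ge h_HM_H\ge h_HT_a$. This gives (ii), and also (iii) because $p_a\le T_a/a$. If
$H$ is late, then for $\theta\in\{0,1\}$,
\[
  R_H-\theta p_a=(d-a-\theta+Y_{i_a})\,p_a\ge\zeta(a,d-a-\theta)\,T_a .\qedhere
\]
\end{proof}

All our estimates are in terms of the quantities
\[
  D_c(a,b)=\E\bigl[(c-\zeta(a,b))^+\bigr]=c-\E\bigl[\min(c,\zeta(a,b))\bigr].
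\]

\begin{lemma}\label{lem:table}
The bounds on $D_c(a,b)$ and $\E[\zeta(a,b)]$ listed in Table~\ref{tab:D} hold.
\end{lemma}

This is a standard exponential martingale estimate, and it is proved in Appendix~\ref{app:proofs}.

\section{The Transfer Lower Bound}\label{sec:transfer}

This section proves the following theorem.

\begin{theorem}\label{thm:large}
If $\lambda\ge4$, then $\E[\RSOP]\ge0.252\OPT$.
\end{theorem}

Part (iii) of Lemma~\ref{lem:basic} sets aside the payment $p_a$ of one bidder in $\B$. By part (i) this
payment is at least $T_a-T_{a-1}$, so it moves one unit of weight from $T_{a-1}$ to $T_a$. Such a transfer is
useful because our lower bound on $T_a$ increases with $a$. We first record the effect of any set of
transfers, and then choose one set for $\lambda=4$ and one for all $\lambda\ge5$.

Let $\Theta$ be a set of heads, each with $a(H)\ge1$ and $h_H\ge1/a(H)$. For a head with $a(H)=a$, put
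\[
  \mu_H=\begin{cases}
    \min\bigl(h_H-\frac1a,\ \zeta(a,d-a-1)\bigr)&\text{if }H\in\Theta,\\
    \min\bigl(h_H,\ \zeta(a,d-a)\bigr)&\text{otherwise.}
  \end{cases}
\]
Let $\mu_a$ be the sum of $\mu_H$ over the heads with $a(H)=a$, and let $n_a$ be the number of these heads
that lie in $\Theta$. Define $\rho_0=0$ and $\rho_a=\min(n_a,\ \rho_{a-1}+\mu_{a-1})$ for $1\le a<d$. All these
quantities are non-negative.

\begin{lemma}\label{lem:transfer}
If $\lambda\ge d$ and $v_\lambda=1$, then
\[
  \Sigma\ \ge\ \sum_{a=0}^{d-1}(\rho_a+a\mu_a)+X_{\lambda-d}\sum_{a=0}^{d-1}\mu_a .
\]
\end{lemma}

\begin{proof}
Put $\rho_d=0$. By Lemma~\ref{lem:basic} and $\rho_a\le n_a$,
\[
  \Sigma\ \ge\ \sum_{a\ge0}\mu_aT_a+\sum_{a\ge1}\rho_a(T_a-T_{a-1})
  \ =\ \sum_{a\ge0}(\mu_a+\rho_a-\rho_{a+1})\,T_a .
\]
The coefficients on the right are non-negative, so we may substitute $T_a\ge a+X_{\lambda-d}$. The claim
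follows from $\sum_a(\rho_a-\rho_{a+1})=0$ and $\sum_aa(\rho_a-\rho_{a+1})=\sum_a\rho_a$.
\end{proof}

\subsection{The case $\lambda=4$}

\begin{proof}[Proof of Theorem~\ref{thm:large} for $\lambda=4$]
Scale the bids so that $v_4=1$. Take $d=4$ and $\Theta=\{\hd{BBA},\hd{BAA},\hd{ABA},\hd{AAA}\}$. Then
\[
  \mu_0=\zeta(0,4),\qquad \mu_1=\zeta(1,2)+2\zeta(1,3),\qquad
  \mu_2=2\zeta(2,1)+\min(\tfrac12,\zeta(2,2)),\qquad\mu_3=0 .
\]
Also $\rho_1=\mu_0$, $\rho_2=\min(2,\mu_0+\mu_1)$ and $\rho_3=\min(1,\rho_2+\mu_2)\ge\rho_2/2$. The sum
$\mu_0+\mu_1$ has four terms, and truncating each of them at $\frac12$ bounds $\rho_2$ from below.
Table~\ref{tab:D} gives
\begin{align*}
  \E[\mu_0+\mu_1]&\ge0.815+0.653+2(0.736)=2.940,\\
  \E[\rho_2]&\ge2-0.002-0.023-2(0.008)=1.959,\\
  \E[\mu_2]&\ge2(0.360)+0.462=1.182 .
\end{align*}
By Lemma~\ref{lem:transfer}, $\E[\Sigma]\ge2.940+\frac32(1.959)+2(1.182)>8.24$. Since $\OPT=4$,
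inequality~\eqref{eq:sigma} gives $\E[\RSOP]\ge0.257\OPT$.
\end{proof}

\subsection{The case $\lambda\ge5$}

\begin{proof}[Proof of Theorem~\ref{thm:large} for $\lambda\ge5$]
Scale the bids so that $v_\lambda=1$. Take $d=5$ and
\[
  \Theta=\{\hd{BBBA},\hd{BBAA},\hd{BABA},\hd{ABBA},\hd{BAAB},\hd{AAAA}\}.
\]
Then $(n_1,n_2,n_3,n_4)=(1,4,0,1)$, $\mu_4=0$, and
\begin{align*}
  \mu_0&=\zeta(0,5),\\
  \mu_1&=\zeta(1,3)+3\zeta(1,4),\\
  \mu_2&=2\zeta(2,2)+2\min(\tfrac12,\zeta(2,2))+\zeta(2,3)+\min(\tfrac12,\zeta(2,3)),\\
  \mu_3&=2\zeta(3,2)+\min(\tfrac12,\zeta(3,2))+\min(\tfrac13,\zeta(3,2)).
\end{align*}
Also $\rho_1=\mu_0$, $\rho_2=\min(4,\mu_0+\mu_1)$, $\rho_3=0$ and $\rho_4=\min(1,\mu_3)$. To bound $\rho_2$ we
truncate the five terms of $\mu_0+\mu_1$ at $\frac45$. To bound $\rho_4$ we truncate the four terms of $\mu_3$
at $\frac14$. Table~\ref{tab:D} gives
\begin{align*}
  \E[\mu_0+\mu_1]&\ge0.842+0.736+3(0.787)=3.939,\\
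  \E[\mu_2]&\ge2(0.570)+2(0.462)+0.685+0.487=3.236,\\
  \E[\mu_3]&\ge2(0.472)+0.436+0.324=1.704,\\
  \E[\rho_2]&\ge4-0.035-0.103-3(0.067)=3.661,\\
  \E[\rho_4]&\ge1-4(0.002)=0.992 .
\end{align*}
Therefore $\E\bigl[\sum_a(\rho_a+a\mu_a)\bigr]\ge3.939+2(3.236)+3(1.704)+3.661+0.992=20.176$.

It remains to bound $\E[X_{\lambda-5}\,\mu]$, where $\mu=\sum_a\mu_a$. For $j>6$, exchanging the sides of bids
$6$ and $j$ is a measure preserving map from $\{6\in\A,\,j\in\B\}$ onto $\{6\in\B,\,j\in\A\}$. It increases no
$X_i$, so it does not decrease $\mu$. Hence $\E[\mu\mid j\in\A]\ge\E[\mu\mid6\in\A]$, and
\[
  \E[X_{\lambda-5}\,\mu]=\frac12\sum_{j=6}^{\lambda}\E[\mu\mid j\in\A]\ \ge\ \frac{\lambda-5}{2}\,\E[\mu\mid6\in\A].
\]
Conditioned on $6\in\A$, the variable $\zeta(a,b)$ has the law of $\zeta(a+1,b)$. Treating
$\mu_0,\dots,\mu_3$ in turn, we obtain
\begin{align*}
  \E[\mu\mid6\in\A]\ \ge\ {}&0.822+\bigl(0.685+3(0.752)\bigr)+\bigl(2(0.472)+2(0.436)+0.618+0.480\bigr)\\
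  &+\bigl(3(0.393)+0.317\bigr)\ =\ 8.173 .
\end{align*}
By Lemma~\ref{lem:transfer}, $\E[\Sigma]\ge20.176+4.086(\lambda-5)\ge4.035\lambda$. Since $\OPT=\lambda$,
inequality~\eqref{eq:sigma} gives $\E[\RSOP]\ge0.252\OPT$.
\end{proof}

\section{The Lower Bound for Small $\lambda$}\label{sec:small}

For $\lambda\le3$ the optimal price occurs before position $d$, so we use the revenue of early heads directly.
The results of this section are as follows.

\begin{theorem}\label{thm:small}
$\E[\RSOP]\ge0.251\OPT$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda=3$;
\item[(b)] $\lambda=2$, and $(j-1)v_j\ge v_2$ for some $j\ge3$.
\end{enumerate}
\end{theorem}

Throughout the section $d=4$, and we abbreviate
\[
  \zeta_a=\zeta(a,4-a),\qquad\eta=\zeta(1,2),\qquad\xi=\zeta(2,1).
\]
The definition of $\zeta$ gives $\xi\le\min(\frac12,\zeta_2)$ and $\zeta_3\ge\xi/2$. Lemma~\ref{lem:basic}
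gives
\begin{align}
  \R{BBB}+\R{BBA}&\ge\zeta_0T_0+(T_1-T_0)+\eta T_1\ge(\zeta_0+\eta)T_1,\label{eq:low}\\
  \R{BAB},\ \R{ABB}&\ge\zeta_1T_1,\label{eq:one}\\
  \R{BAA},\ \R{ABA}&\ge T_2-T_1+\xi T_2 .\label{eq:two}
\end{align}
Finally, a late head with $a(H)=a\ge1$ satisfies
\begin{equation}\label{eq:late}
  R_H=P_a\ge p_a\ge M_H-T_{a-1}.
\end{equation}
In each case we first prove a lower bound on $\Sigma$ for a fixed tail, and then take expectations.

\subsection{The case $\lambda=3$}

Scale the bids so that $v_3=1$. Let $\Lambda=\zeta_0+\eta+2\zeta_1$ and $\delta=(1-2\zeta_2)^+$.

\begin{lemma}\label{lem:three}
$\Sigma\ge2+2\zeta_2+\Lambda-\frac14\delta-\bigl(1+\frac54\delta-\Lambda\bigr)^+$.
\end{lemma}

\begin{proof}
Every early head has revenue at least $1$. An early head that starts with $\hd{BA}$ has revenue $2$. Every head
with an $\hd A$ among its first two letters has $M_H\ge1$. If $T_2<1$, then $T_1<1$ and $T_3<\frac32$. The six
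heads just mentioned are then early, because $M_{\hd{AAA}}\ge2$. In this case
$\Sigma\ge8\ge2+2\zeta_2+\Lambda$, so assume $T_2\ge1$.

Let $t_a=\min(2,\max(1,T_a))$. The heads $\hd{AAA}$ and $\hd{AAB}$ have $M_H\ge2$. Whether they are early or
late, \eqref{eq:late} and $R_H\ge0$ show that
\[
  \R{AAA}\ge2-t_2,\qquad\R{AAB}\ge2-t_1 .
\]
Split $\Sigma=U+V$, where $U=\R{AAA}+\R{ABA}+\R{BAA}$. We claim that
\begin{align}
  U&\ge1+2\zeta_2-\tfrac14\delta-\tfrac54\delta\,(t_1-1),\label{eq:U}\\
  V&\ge1+\Lambda+(\Lambda-1)(t_1-1).\label{eq:V}
\end{align}
Since $0\le t_1-1\le1$, adding these two inequalities proves the lemma.

For \eqref{eq:U}, the heads $\hd{ABA}$ and $\hd{BAA}$ have $h_H\ge1$, so each earns at least
$\min(T_2,P_2)\ge\zeta_2T_2$. Note that $1\le t_2\le T_2$. If $P_2\ge T_2/2$, then
\[
  U\ge2-t_2+\max(1,2\zeta_2)\,t_2\ge1+2\zeta_2 .
\]
If $P_2<T_2/2$, then $2+Y_{i_2}<(2+X_{i_2})/2$. This forces $\zeta_2<\frac12$ and $X_{i_2}\ge3$. Thus
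$p_2\le T_2/5$, so $T_1\ge\frac45T_2$ and $t_2\le\frac54t_1$. Consequently
\[
  U\ge2-t_2+2\zeta_2t_2=2-\delta t_2\ge2-\tfrac54\delta t_1,
\]
which is \eqref{eq:U} because $1+2\zeta_2=2-\delta$.

For \eqref{eq:V}, suppose first that $T_1\ge1$. Then \eqref{eq:low} and \eqref{eq:one} give
$V\ge2-t_1+\Lambda t_1$, as required. Now suppose that $T_1<1$, so that $t_1=1$. The heads $\hd{AAB}$,
$\hd{ABB}$ and $\hd{BAB}$ earn at least $1$, $1$ and $2$ respectively, the last two being early. Since
$T_1\ge T_2/2\ge\frac12$, inequality \eqref{eq:low} gives $V\ge4+\frac12(\zeta_0+\eta)\ge1+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
We have $\frac54\delta\le\frac5{12}+\frac52(\frac13-\zeta_2)^+$ and
$\Lambda\ge\frac32-(\frac12-\zeta_0)^+-(\frac13-\eta)^+-2(\frac13-\zeta_1)^+$. As $\frac{17}{12}<\frac32$,
Table~\ref{tab:D} gives
\[
  \E\bigl[(1+\tfrac54\delta-\Lambda)^+\bigr]\le\tfrac52(0.005)+0.002+0.003+2(0.001)<0.020 .
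\]
It also gives $\E[\Lambda]\ge2.940$ and $\E[\delta/4]=\frac12D_{1/2}(2,2)\le0.019$. By Lemma~\ref{lem:three},
\[
  \E[\Sigma]\ge2+2(0.570)+2.940-0.019-0.020=6.041 .
\]
Since $\OPT=3$, inequality~\eqref{eq:sigma} gives $\E[\RSOP]\ge0.251\OPT$.
\end{proof}

\subsection{The case $\lambda=2$}

Scale the bids so that $v_2=1$. Let $L=\zeta_0+\eta+\zeta_1$, so that $L\le3$, and put
\[
  G=\tfrac L2+\tfrac\xi2+\min(1,\tfrac L2)+\min(\tfrac12,\zeta_1)+3\min(\tfrac12,\zeta_2)-2(\tfrac14-\xi)^+ .
\]
Let $\Delta=3(\frac14-T_1)^+$ if $v_3<\frac12$, and let $\Delta=0$ otherwise.

\begin{lemma}\label{lem:two}
$\Sigma\ge G-\Delta$.
\end{lemma}

\begin{proof}
Let $W=\R{BBB}+\R{BBA}+\R{BAB}$. By \eqref{eq:low} and \eqref{eq:one}, $W\ge LT_1$. Every head that starts
with $\hd A$ has $M_H\ge1$, so Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:top}
  \R{AAA}+\R{AAB}\ge\tfrac\xi2+\min(\tfrac12,\zeta_2).
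\end{equation}
An early head that starts with $\hd{AB}$ earns at least $1$. An early head that starts with $\hd{AA}$ earns
$1$ or $v_3$, and the second alternative requires $v_3\ge\frac12$. An early head that starts with $\hd{BA}$
earns $2v_3$.

\medskip\noindent\emph{(I) $T_1\ge1$.} Here $T_2\ge1$ as well. Lemma~\ref{lem:basic}(ii) and \eqref{eq:top}
give
\[
  \Sigma\ge L+\zeta_1+2\zeta_2+\tfrac\xi2+\min(\tfrac12,\zeta_2)\ge G .
\]

\noindent\emph{(II) $T_1<1\le T_2$.} Here $\hd{ABB}$ is early and $\frac12\le T_1<1$. By \eqref{eq:two} and
\eqref{eq:top},
\[
  \Sigma\ge LT_1+1+2(1-T_1+\xi)+\tfrac\xi2+\min(\tfrac12,\zeta_2).
\]
Checking $T_1=\frac12$ and $T_1=1$ shows that $2+(L-2)T_1\ge\frac L2+\min(1,\frac L2)$. Also
$1+2\xi\ge\frac32-2(\frac14-\xi)^+$. Together these give $\Sigma\ge G$.

\medskip
In the two remaining cases $T_2<1$, so $\hd{ABB}$, $\hd{ABA}$ and $\hd{AAB}$ are early. We will use
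\[
  G\ \le\ G':=\tfrac\xi2+\min(3+\tfrac L2,\ 2+L)\ \le\ \tfrac{19}4 .
\]
If $\hd{AAA}$ is late, then $T_3\ge1$. By Lemma~\ref{lem:basic}(i), \eqref{eq:late} and \eqref{eq:two}, we
then have
\begin{equation}\label{eq:AAA}
  T_2\ge\tfrac23,\qquad T_1\ge\tfrac13,\qquad \R{AAA}+\R{BAA}\ge1-T_1+\tfrac\xi2 .
\end{equation}

\noindent\emph{(III) $T_2<1$ and $v_3\ge\frac12$.} Here $\R{ABB}+\R{ABA}+\R{AAB}\ge\frac52$, and the heads
$\hd{BAA}$ and $\hd{BAB}$ have $M_H\ge\frac12$. If $T_2<\frac12$, then $\hd{AAA}$, $\hd{BAA}$ and $\hd{BAB}$
are all early, and $\Sigma\ge\frac52+\frac12+1+1>G'$. So assume $T_2\ge\frac12$, which implies
$T_1\ge\frac14$, and let $t=\max(T_1,\frac12)$.

We have $\R{AAA}+\R{BAA}\ge1-t+\frac\xi2$. This follows from \eqref{eq:AAA} if $\hd{AAA}$ is late, and from
$\R{AAA}\ge\frac12$ and $\R{BAA}\ge\zeta_2/2$ if it is early. We also have $W\ge Lt$. This is clear if
$T_1\ge\frac12$. Otherwise $\hd{BAB}$ is early, and \eqref{eq:low} gives
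$W\ge1+\frac14(\zeta_0+\eta)\ge\frac L2$. Therefore
\[
  \Sigma\ge\tfrac72+\tfrac\xi2+(L-1)t\ge G',
\]
where the last step is checked at $t=\frac12$ and $t=1$.

\medskip\noindent\emph{(IV) $T_2<1$ and $v_3<\frac12$.} Here $\R{ABB}+\R{ABA}+\R{AAB}\ge3$. If $\hd{AAA}$ is
late, then \eqref{eq:AAA} gives
\[
  \Sigma\ge4+\tfrac\xi2+(L-1)T_1\ge G',
\]
where the last step is checked at $T_1=\frac13$ and $T_1=1$. If $\hd{AAA}$ is early, then it earns $1$. Using
$L\le3$ and $\xi\le\frac12$, we get
\[
  \Sigma\ge4+LT_1\ge4+\tfrac L4-\Delta\ge G'-\Delta .\qedhere
\]
\end{proof}

The hypothesis in Theorem~\ref{thm:small}(b) is needed only for the next estimate.

\begin{lemma}\label{lem:delta}
If $(j-1)v_j\ge1$ for some $j\ge3$, then $\E[\Delta]\le0.04$.
\end{lemma}

\begin{proof}
We may assume $v_3<\frac12$, so $j=4+i$ with $i\ge0$. Then $T_1\ge(1+X_i)/(i+3)$, and
\[
  \Delta\le\frac{3\,(i-1-4X_i)^+}{4(i+3)} .
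\]
For $i\le1$ this vanishes. For $2\le i\le5$ only the outcome $X_i=0$ contributes, and $2^{-i}(i-1)\le\frac14$.
Hence $\E[\Delta]\le\frac3{80}$. For $i\ge6$ we use $u^+\le2^{(u+1)/2}$, valid for all real $u$, to get
\[
  \E\bigl[(i-1-4X_i)^+\bigr]\le2^{i/2}\,\E\bigl[4^{-X_i}\bigr]=(25/32)^{i/2}\le(25/32)^3<0.48 .
\]
Hence $\E[\Delta]\le0.48/12=0.04$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
Table~\ref{tab:D} gives $\E[L/2]\ge\frac12(0.815+0.653+0.736)=1.102$. Truncating the three terms of $L$ at
$\frac23$ gives $\E[\min(1,L/2)]\ge1-\frac12(0.015+0.085+0.042)=0.929$. Therefore
\[
  \E[G]\ge1.102+0.180+0.929+0.492+3(0.462)-2(0.015)=4.059 .
\]
By Lemmas~\ref{lem:two} and~\ref{lem:delta}, $\E[\Sigma]\ge4.019$. Since $\OPT=2$,
inequality~\eqref{eq:sigma} gives $\E[\RSOP]\ge0.251\OPT$.
\end{proof}

\section{The Worst Case Instances}\label{sec:worst}

The instances not yet covered can be analyzed directly.

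\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(j-1)v_j\ge v_2$ for some $j\ge3$, then $\E[\RSOP]\ge0.251\OPT$ by Theorems~\ref{thm:large}
and~\ref{thm:small}.

Suppose instead that $(j-1)v_j<v_2$ for all $j\ge3$. Then $jv_j<\frac32v_2$ for these $j$, so $\OPT=2v_2$.
Whenever $2\in\A$, we have $S_2v_2=v_2$, while $S_jv_j\le(j-1)v_j<v_2$ for $j\ge3$. Thus $R=v_2$ on an event
of probability $\frac12$, and $\E[\RSOP]\ge\OPT/4$.

If $v_3>0$, then $R>0$ also on the event $\{2\in\B,\,3\in\A\}$, so the inequality is strict. If $v_3=0$, the
auction earns nothing when $2\in\B$. When $2\in\A$, it earns $v_2$ if $v_1>v_2$, and $2v_2$ if $v_1=v_2$.
Hence equality holds exactly when $v_1>v_2>v_3=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMS13}
S.~Alaei, A.~Malekian and A.~Srinivasan.
On random sampling auctions for digital goods.
arXiv:1303.4438, 2013. Preliminary version in \emph{EC}, 2009.

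\bibitem{CGL14}
N.~Chen, N.~Gravin and P.~Lu.
Optimal competitive auctions.
In \emph{STOC}, 2014.

\bibitem{FFHK05}
U.~Feige, A.~Flaxman, J.~D. Hartline and R.~Kleinberg.
On the competitive ratio of the random sampling auction.
In \emph{WINE}, 2005.

\bibitem{FGHK02}
A.~Fiat, A.~V. Goldberg, J.~D. Hartline and A.~R. Karlin.
Competitive generalized auctions.
In \emph{STOC}, 2002.

\bibitem{GH01}
A.~V. Goldberg and J.~D. Hartline.
Competitive auctions for multiple digital goods.
In \emph{ESA}, 2001.

\bibitem{GHKSW06}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, M.~Saks and A.~Wright.
Competitive auctions.
\emph{Games and Economic Behavior}, 55(2), 2006.

\bibitem{GHW01}
A.~V. Goldberg, J.~D. Hartline and A.~Wright.
Competitive auctions and digital goods.
In \emph{SODA}, 2001.

\bibitem{PSSS26}
S.~Prasad, D.~Sharma, A.~Sun and M.~Sundar.
Auctions with price predictions.
arXiv:2609.38554, 2026.

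\end{thebibliography}

\appendix

\section{Results}

\begin{table}[h]
\centering\small
\begin{tabular}{|c|cccccc|c|}
\hline
$(a,b)$&$D_{1/4}$&$D_{1/3}$&$D_{1/2}$&$D_{2/3}$&$D_{4/5}$&$D_1$&$\E[\zeta(a,b)]$\\\hline\hline
$(0,4)$&.001&.001&.002&.015&.051&.185&.815\\
$(0,5)$&.001&.001&.001&.009&.035&.158&.842\\
$(1,2)$&.001&.003&.023&.085&.169&.347&.653\\
$(1,3)$&.001&.001&.008&.042&.103&.264&.736\\
$(1,4)$&.001&.001&.003&.022&.067&.213&.787\\
$(1,5)$&.001&.001&.001&.012&.045&.178&.822\\
$(2,1)$&.015&.040&.140&--&--&--&.360\\
$(2,2)$&.001&.005&.038&.128&.235&.430&.570\\
$(2,3)$&.001&.001&.013&.062&.140&.315&.685\\
$(2,4)$&.001&.001&.005&.032&.089&.248&.752\\
$(3,2)$&.002&.009&.064&.194&--&--&.472\\
$(3,3)$&.001&.002&.020&.092&.190&.382&.618\\
$(4,2)$&.003&.016&.107&--&--&--&.393\\\hline
\end{tabular}
\caption{Upper bounds on $D_c(a,b)$ and, in the last column, lower bounds on $\E[\zeta(a,b)]$.}
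\label{tab:D}
\end{table}

\begin{table}[h]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cccccccccccc|}
\hline
$k$&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
$z_k=r_k/s_k$&1/6&1/5&1/4&1/3&2/5&1/2&4/7&3/5&2/3&5/7&3/4&4/5\\
$x_k$&.5042&.5087&.5188&.5437&.7549&.6181&.9009&.8777&.8484&.9450&.9206&.9515\\\hline
\end{tabular}
\caption{Levels of balance, in lowest terms. Each column satisfies $x_k^{-r_k}+x_k^{s_k}\le2$.}
\label{tab:x}
\end{table}

\section{Proofs}\label{app:proofs}

We use the maximal inequality for non-negative supermartingales: if $(N_i)$ is such a process with constant
initial value $N_0$, then $\Prb[\exists i: N_i\ge t]\le N_0/t$ for every $t>0$.

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Let $r,s$ be positive integers and let $x\in(0,1)$ satisfy $x^{-r}+x^s\le2$. Then
$N_i=x^{s(b+Y_i)-r(a+X_i)}$ is a non-negative supermartingale. If $\zeta(a,b)<r/s$, then for some $i$ the
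exponent is a negative integer, and so $N_i\ge1/x$. Hence
\begin{equation}\label{eq:rational}
  \Prb[\zeta(a,b)<r/s]\le x^{sb-ra+1}.
\end{equation}

Next let $z\in(0,1)$. The process $N_i=z^{b+Y_i}(2-z)^{a+X_i}$ is a non-negative martingale. Bernoulli's
inequality gives $(1/z)^z\le1+z(1/z-1)=2-z$. So if $b+Y_i<z(a+X_i)$, then
$N_i\ge\bigl(z^z(2-z)\bigr)^{a+X_i}\ge1$. Hence
\begin{equation}\label{eq:real}
  \Prb[\zeta(a,b)<z]\le z^b(2-z)^a .
\end{equation}

Now $D_c(a,b)=\int_0^c\Prb[\zeta(a,b)<z]\,dz$, and the integrand is non-decreasing. Put $z_0=0$ and take
$z_k=r_k/s_k$ and $x_k$ from Table~\ref{tab:x}. Inequalities \eqref{eq:rational} and \eqref{eq:real} give
\begin{align*}
  D_{z_m}(a,b)&\le\sum_{k=1}^m(z_k-z_{k-1})\,x_k^{\,s_kb-r_ka+1}\qquad(1\le m\le12),\\
  D_1(a,b)&\le D_{4/5}(a,b)+\int_{4/5}^1z^b(2-z)^a\,dz .
\end{align*}
The entries for $D_c$ in Table~\ref{tab:D} are upper bounds on these expressions, evaluated without
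intermediate rounding. For example,
\[
  D_{1/2}(2,2)\le\frac{.5042^{11}}6+\frac{.5087^9}{30}+\frac{.5188^7}{20}+\frac{.5437^5}{12}
  +\frac{.7549^7}{15}+\frac{.6181^3}{10}<0.038 .
\]
Finally, $\zeta(a,b)\le c$ almost surely for $c=\min(1,b/a)$. Thus $\E[\zeta(a,b)]=c-D_c(a,b)$, which gives
the last column.
\end{proof}

\end{document}
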